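\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\def\id#1{{\mathfrak{#1}}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\On{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\Nm{\mathbf{N}}
\def\bW{\mathbf{W}}
\def\bT{\mathbf{T}}
\def\pp{\mathfrak{p}}
\def\pb{\bar{\mathfrak{p}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
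\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}
\title[Non-vanishing twists of small conductor]{On non-vanishing twists of
elliptic curves by characters of polylogarithmic conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an imaginary quadratic field $K$, and let $E/\QQ$ be an elliptic curve of
conductor $N$ without complex multiplication. We construct a finite order Hecke
character $\rho$ of $K$, of conductor bounded by a power of $\log N$, such that
$L(E/K,\rho,1)\neq 0$. The construction is unconditional. The bound for the
conductor uses a zero-free half-plane for Dedekind zeta functions, which follows
from the generalized Riemann hypothesis and of which a proof has recently been
announced. The method carries information from a non-central critical value to
a central one by means of Beilinson--Flach classes.
\end{abstract}
\maketitle

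\section*{Introduction}

Most of what is known about the Birch and Swinnerton-Dyer conjecture takes as
input a twisted $L$-series with the least possible order of vanishing. For
instance, the Heegner points built by Kohen and Pacetti in \cite{KP} have
infinite order exactly when a certain twist of $L(E/K,s)$ has a simple zero.
Suitable twists exist in abundance, by the theorems of Rohrlich (\cite{Roh}) in
the cyclotomic direction and of Cornut and Vatsal (\cite{Cor}, \cite{Vat}) in
the anticyclotomic one. For explicit purposes one also wants to know how long
the search for such a twist can be. For central values the problem is the
following.

\medskip

\noindent{\bf Question:} If $E/\QQ$ has conductor $N$, how small can one take
the conductor of a finite order twist of $E$ with non-zero central value?

\medskip

For quadratic characters, Hoffstein and Kontorovich (\cite{HK}) obtained the
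bound $N^{1+\epsilon}$ and conjectured $N^{\epsilon}$; see \cite{Dunn} for later
work. The available methods compute an average over a family of twists, and the
family must be large for the main term to be visible. We know of no earlier
bound for general $E$ which is polynomial in $\log N$, for any kind of finite
order twist, even under the generalized Riemann hypothesis (GRH). The aim of
this article is to prove such a bound for Hecke characters of an imaginary
quadratic field. In order to find small primes with prescribed Frobenius we use
the following statement.

\medskip

\noindent{\bf Hypothesis (Z):} There is $\beta\in[\frac12,1)$ such that no
Dedekind zeta function vanishes in the half-plane $\operatorname{Re}(s)>\beta$.

\medskip

GRH gives (Z) with $\beta=\frac12$. A proof of (Z) has been announced by Liu
(\cite[Theorem 17.1 and Corollary 19.2]{Liu}), following the case of Dirichlet
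$L$-functions in \cite{OAI}. We have not checked these recent preprints, so we
keep (Z) in the statement. Granting Liu's theorem, our main result is
unconditional.

\begin{thmA}
Assume \textup{(Z)}, and put $B=1/(1-\beta)$ and $A=19B^2+3B$. For each
imaginary quadratic field $K$ there is a constant $C$ with the following
property. For every elliptic curve $E/\QQ$ of conductor $N$ without complex
multiplication, there are a positive integer $c\le C(\log N)^A$ and a character
$\rho$ of the ray class group of $K$ modulo $c$ such that
\[
L(E/K,\rho,1)\neq 0\qquad\text{and}\qquad (E(K(c))\otimes\CC)^{\rho}=0 .
\]
\end{thmA}

Here $K(c)$ is the ray class field. Under GRH we get $A=82$, and no effort was
made to optimize this number. In terms of modular forms, the newform of $E$ has
a non-zero central Rankin--Selberg value against some weight one newform of
level $O((\log N)^{2A})$. One of the steps of the proof is a bound of Kolyvagin
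type, which needs no hypothesis on zeros.

\begin{thmB}
To each prime $p$ which splits in $K$ one can attach a character $\chi_p$ of
$\Gal(K(p)/K)$, independent of $E$, such that the following holds. Among the
split primes at which $E$ is ordinary and $\Gal(\QQ(E[p])/\QQ)=\GL_2(\FF_p)$,
all but $O_K(\log N)$ satisfy
\[
\dim_{\CC}\,(E(K(p))\otimes\CC)^{\chi_p}\le 1 .
\]
\end{thmB}

\begin{rem*}
Our characters are neither quadratic nor anticyclotomic. Hence Theorem~A does
not settle the conjecture of \cite{HK}, and it does not bound the conductor of
the first non-torsion Heegner point. We were unable to treat these self-dual
problems: for them the auxiliary value described below would be central, and we
would have no reason for it to be non-zero.
\end{rem*}

The strategy is to start from a Hecke character $\xi$ of infinite order,
depending only on $K$, for which the relevant critical value lies in the region
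of absolute convergence. This value is non-zero, and its algebraic part has
logarithmic height $O(\log N)$, because the period belongs to $\xi$ and not to
$E$. So it is a unit at all but $O(\log N)$ primes $p$. Modulo $p$ the character
$\xi$ agrees with a character $\chi=\chi_p$ of finite order. The two characters
lead to different Selmer groups and to different $p$-adic $L$-functions, as
Table~\ref{table:points} indicates.

\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
 & weight of theta series & critical value & condition at $\pp$ &
 condition at $\pb$\\
\hline
$\xi$ & $k\ge 9$ & non-central & none & trivial\\
\hline
$\chi$ & $1$ & central & ordinary & ordinary
\end{tabular}
\caption{The two congruent characters}
\label{table:points}
\end{table}

The first Selmer group vanishes modulo $p$, so the second one has dimension at
most $1$, however large the rank of $E(K)$ may be. There are two cases:
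\begin{itemize}
\item If the dimension is $0$, we take $\rho=\chi$.
\item If the dimension is $1$, we multiply $\chi$ by a character of order $p$
ramified at two further primes. One prime removes the Selmer group, and the
other one keeps a Beilinson--Flach class from vanishing.
\end{itemize}
In both cases a zero of $L(E/K,\rho,s)$ at $s=1$ would put a non-zero class in
a trivial Selmer group. The conductor is small because at most three primes are
used.

Several of the ideas involved are due to others. The Beilinson--Flach classes,
their reciprocity laws and the resulting Selmer bounds come from
Bertolini--Darmon--Rotger (\cite{BDR}), Lei--Loeffler--Zerbes (\cite{LLZ}) and
Kings--Loeffler--Zerbes (\cite{KLZ}). The closest earlier result is in
\cite{LLZ}, where a Selmer group over $K$ is bounded assuming that a
non-critical $p$-adic $L$-value is non-zero. Using one class to link the two
$p$-adic $L$-functions is familiar from the work of Wan, of Castella and of
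B\"uy\"ukboduk--Lei (\cite{BL}). Using one special value for many primes at once
goes back to Herbrand's theorem. Lowering a Selmer group by a twist of order $p$
is the method of Mazur and Rubin (\cite{MR}), and varying $L$-values in a tame
direction is in the spirit of Mazur--Tate (\cite{MT}) and Kriz--Nordentoft
(\cite{KN}).

Section~\ref{sec:value} deals with the non-central value.
Section~\ref{sec:tame} treats the character $\chi$ and contains the proof of
Theorem~B. Section~\ref{sec:one} treats the case where the Selmer group has
dimension $1$. Theorem~A is proved in Section~\ref{sec:general}, which is the
only place where (Z) is used, and Section~\ref{sec:examples} gives examples.

\section{The non-central value}
\label{sec:value}

Let $E/\QQ$ be an elliptic curve of conductor $N$ without complex
multiplication, and let $f=\sum a_j e(jz)$ be its newform, where
$e(z)=e^{2\pi iz}$. Let $K$ have discriminant $-D$, quadratic character
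$\varepsilon_K$, class number $h$ and $w$ units. Implied constants may depend on
$K$ and $\beta$, but never on $E$. We regard $\bar\QQ$ as a subfield of $\CC$
and of each $\bar\QQ_p$. Frobenius elements are arithmetic, and we use them to
identify characters of ideals with Galois characters.

Let $n$ be the least multiple of $hw$ with $n\ge 8$, and put $k=n+1$. For an
ideal $\id{a}$ with $\id{a}^h=(\alpha)$ define $\psi(\id{a})=\alpha^{n/h}$. This
is an unramified Hecke character with values in $K$, and
$\psi(\id{a})\psi(\bar{\id{a}})=\Nm\id{a}^{\,n}$. The series
\[
\theta=\sum_{\id{a}\subset\On_K}\psi(\id{a})\,e(\Nm\id{a}\cdot z)
\]
is a newform in $S_k(\Gamma_0(D),\varepsilon_K)$ with coefficients in $\ZZ$.

Write $\langle F_1,F_2\rangle_M=\int\overline{F_1}F_2\,y^{k-2}dx\,dy$, the
integral being over a fundamental domain for $\Gamma_1(M)$. The functional
$H\mapsto\langle\theta,H\rangle_D/\langle\theta,\theta\rangle_D$ on
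$S_k(\Gamma_1(D))$ is defined over $\QQ$. Fix an integer $\eta\ge1$ such that
$\eta$ times this functional is a $\ZZ$-linear combination of Fourier
coefficients. It depends only on $K$, and no other normalized eigenform in this
space is congruent to $\theta$ at a prime not dividing $\eta$.

\subsection{The Rankin--Selberg integral}
If $D\mid M$ and $F\in S_2(\Gamma_0(M),\varepsilon)$, put
\[
\cL_M(F)=\frac{L^{(M)}(\varepsilon_K\varepsilon,k-4)}
{(\pi i)^{2k-5}\langle\theta,\theta\rangle_D}
\sum_{j\ge1}\frac{a_j(\theta)a_j(F)}{j^{k-2}},
\]
where the superscript means that the Euler factors at the primes dividing $M$
are omitted. Extend $\cL_M$ linearly to $S_2(\Gamma_1(M))$. The next computation
is the one of \cite{Shi}, with attention paid to the level.

\begin{prop}\label{prop:integral}
Let $F\in S_2(\Gamma_1(M))$. Let $\mathcal A\subset\bar\QQ$ be a ring containing
the algebraic integers and the Fourier coefficients of $F|\gamma$ for all
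$\gamma\in\SL_2(\ZZ)$. Then
\[
\eta\,(k-2)!\,(k-4)!\,M^{2k-7}\cL_M(F)\in\mathcal A .
\]
\end{prop}

\begin{proof}
Put $l=k-4\ge5$ and consider the Eisenstein series
\[
G(z)=\frac{(l-1)!\,M^l}{(-2\pi i)^l}\sum_{(c,d)\equiv(0,1)\bmod M}(cz+d)^{-l}.
\]
For $\gamma\in\SL_2(\ZZ)$, the non-constant coefficients of $G|\gamma$ as a
series in $e(z/M)$ lie in $\ZZ[\mu_M]$ (\cite[Section 4.2]{DS}). By Lipschitz's
formula the constant term is either $0$ or the value of
$(x\frac{d}{dx})^{l-1}\frac{x}{1-x}$ at a primitive $M$-th root of unity. Hence
$M^lG|\gamma$ has integral coefficients.

The bracket $H=\frac{1}{2\pi i}(2FG'-lGF')$ is a cusp form of weight $k$ on
$\Gamma_1(M)$, and its formation commutes with $\SL_2(\ZZ)$. Differentiation
introduces at most a denominator $M$. So, if $\Tr$ is the trace to
$\Gamma_1(D)$, the coefficients of $M^{l+1}\Tr H$ lie in $\mathcal A$, and
\begin{equation}\label{eq:integral}
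\eta\,M^{k-3}\,\langle\theta,H\rangle_M/\langle\theta,\theta\rangle_D
\in\mathcal A .
\end{equation}

Let $\delta$ be the Maass--Shimura operator, equal to
$\frac1{2\pi i}\frac{\partial}{\partial z}-\frac{j}{4\pi y}$ in weight $j$. We
have $(k-2)F\,\delta G=H+l\,\delta(FG)$, and $\delta(FG)$ is orthogonal to
holomorphic cusp forms. Thus
$\langle\theta,H\rangle_M=(k-2)\langle\theta,F\,\delta G\rangle_M$. To compute
this product we may assume that $F$ has a character $\varepsilon$. If $(c,d)$ is
the bottom row of $\gamma\in\SL_2(\ZZ)$ then
$\delta\bigl((cz+d)^{-l}\bigr)=-\frac{l}{4\pi}\,y^{-1}|_{l+2}\gamma$. Grouping
the terms of $G$ according to $\gcd(c,d)$ and unfolding, we get
\[
\langle\theta,F\,\delta G\rangle_M=
-\frac{l!\,M^l}{(-2\pi i)^l}\cdot\frac{(k-3)!}{(4\pi)^{k-1}}\,
L^{(M)}(\varepsilon_K\varepsilon,l)
\sum_{j\ge1}\frac{a_j(\theta)a_j(F)}{j^{k-2}}.
\]
Since $k$ is odd, it follows that
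\[
\langle\theta,H\rangle_M/\langle\theta,\theta\rangle_D
=\pm2^{6-3k}(k-2)!\,(k-4)!\,M^{k-4}\cL_M(F),
\]
with a sign depending only on $k$. Now apply \eqref{eq:integral}.
\end{proof}

\begin{prop}\label{prop:height}
There is an integer $R_1\ge1$ with $\log R_1\ll\log N$ such that $\cL_{ND}(f)$
is a unit at every prime not dividing $R_1$.
\end{prop}

\begin{proof}
The product of the two series in the definition of $\cL_{ND}(f)$ is an Euler
product. Its factor at $\ell$ is a product of at most four terms $(1-x)^{-1}$
with $|x|\le\ell^{2-k/2}\le\ell^{-2}$. Hence $0<|\cL_{ND}(f)|\ll1$.

By \cite[Theorem 3]{Shi}, the sum over $j$ is a rational multiple of
$\pi^{k-1}\langle\theta,\theta\rangle_D$. The Dirichlet $L$-value is a rational
multiple of $\pi^{k-4}\sqrt D$. So $\cL_{ND}(f)^2\in\QQ$. Finally, the bounds of
\cite[Theorem 4.6]{CNS} imply that $N^2f|\gamma$ has integral coefficients for
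every $\gamma\in\SL_2(\ZZ)$. By Proposition~\ref{prop:integral},
\[
R_1=\bigl|\eta\,(k-2)!\,(k-4)!\,N^2(ND)^{2k-7}\cL_{ND}(f)\bigr|^2\cdot
\eta\,k!\,ND
\]
is a positive integer with the required properties.
\end{proof}

\subsection{Admissible primes}
Put $\xi(\id{a})=\psi(\id{a})\Nm\id{a}^{\,2-n}\in K^\times$. Let $v\mid ND$ be a
prime of $K$ at which $E/K$ is semistable, and define
\[
Q_v(X)=\begin{cases}
1-a_vX+\Nm v\,X^2&\text{ if the reduction is good},\\
(1-a_vX)(1-a_v\Nm v\,X)&\text{ if it is multiplicative},
\end{cases}
\]
where $a_v$ is the usual coefficient of $L(E/K,s)$. The roots of $Q_v$ have
absolute value between $\Nm v^{-1}$ and $1$, while
$|\xi(v)|=\Nm v^{2-n/2}\le\Nm v^{-2}$. So the two numbers
$\Nm v^{2n}Q_v(\xi(v)^{\pm1})$ are non-zero elements of $\On_K$ of size
$\Nm v^{O(1)}$. Let $R_2$ be the product of their norms over all such $v$, and
put
\[
R=(2k)!\,\eta\,N\,D\,R_1R_2,\qquad\text{so that}\quad\log R\ll\log N .
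\]
We call a prime $p$ \emph{admissible} if:
\begin{itemize}
\item $p\nmid R$,
\item $p$ splits in $K$ and $E$ is ordinary at $p$,
\item $\Gal(\QQ(E[p])/\QQ)=\GL_2(\FF_p)$.
\end{itemize}
From here until the end of Section~\ref{sec:one}, $p$ is an admissible prime.

\subsection{Twisting by Dirichlet characters}
Let $m$ be a square-free integer prime to $NDp$, and let $\nu$ be a character
modulo $m$, not necessarily primitive. Put
\[
f_\nu=\sum_{(j,m)=1}\nu(j)a_je(jz)\in S_2(\Gamma_0(Nm^2),\nu^2),\qquad
\Theta_m(\nu)=\cL_{NDm^2}(f_\nu).
\]
By Proposition~\ref{prop:height}, $\Theta_1(1)$ is a $p$-adic unit. For
$\ell\nmid ND$ let $P_\ell(X)=\prod(1-\alpha\alpha'\ell^{2-k}X)$, where $\alpha$
and $\alpha'$ run over the roots of the Hecke polynomials of $\theta$ and $f$ at
$\ell$. Comparing Euler products, for $\ell\nmid NDpm$ we get
\begin{equation}\label{eq:euler}
\Theta_{m\ell}(\nu)=P_\ell(\nu(\ell))\,\Theta_m(\nu).
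\end{equation}

\begin{lemma}\label{lem:measure}
There are $c_g\in\bar\ZZ_p$, indexed by $g\in(\ZZ/m)^\times$, such that
$\Theta_m(\nu)=\sum_gc_g\nu(g)$ for every $\nu$.
\end{lemma}

\begin{proof}
Let $M=NDm^2$. The series $f_g=\sum_{j\equiv g\ (m)}a_je(jz)$ is a linear
combination of the $f_\nu$, so it lies in $S_2(\Gamma_1(M))$. Its coefficients
are integers. By the $q$-expansion principle (\cite[Section 1.6]{Katz}), those
of $f_g|\gamma$ lie in $\ZZ[1/M,\mu_M]$ for all $\gamma\in\SL_2(\ZZ)$. Hence
$c_g=\cL_M(f_g)$ is $p$-integral by Proposition~\ref{prop:integral}.
\end{proof}

\section{The case of conductor $p$}
\label{sec:tame}

Write $p\On_K=\pp\pb$, where $\pp$ is induced by $K\subset\QQ_p$. Let $\kappa$
be the cyclotomic character, and let $\omega$ denote both its reduction and the
Teichm\"uller lift of the reduction. We view $\psi$ and $\xi=\psi\kappa^{2-n}$
as characters $G_K\to\ZZ_p^\times$. The character $\psi$ is ramified only at
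$\pp$, where it agrees with $\kappa^n$ on inertia. Therefore
\[
\xi|_{I_\pp}=\kappa^2,\qquad \xi|_{I_{\pb}}=\kappa^{2-n}.
\]
Let $\chi=\chi_p$ be the Teichm\"uller lift of $\xi$ modulo $p$. The definition
makes sense for every split $p$, and gives a character of $\Gal(K(p)/K)$.
Consider the $G_K$-modules
\[
W=E[p]\otimes\chi,\qquad W^*=\Hom(W,\mu_p)=E[p]\otimes\chi^{-1},
\]
and let $\bW$ and $\bW^*$ be their inductions to $G_\QQ$. We pass between $K$
and $\QQ$ by Shapiro's lemma. At a prime above $p$, the symbol $F^+$ denotes the
rank one submodule coming from the formal group of $E$, and $F^-$ the quotient.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $v\mid ND$, then $H^i(K_v,W)=H^i(K_v,W^*)=0$ for all $i$.
\item If $v\mid p$, then $H^i(K_v,F^\pm W)$ vanishes for $i=0,2$ and has
dimension $1$ for $i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use local duality and the local Euler characteristic formula. For (1) it is
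enough to show that $W$ and $W^*$ have no $G_{K_v}$-invariants. If $E/K$ is
additive at $v$ then $E[p]^{I_v}=0$, as $p\ge5$. Otherwise the
semisimplification of $E[p]$ is unramified at $v$, with
$\det(1-X\Frob_v)=Q_v(X)$, and we use that $p\nmid R_2$. For (2), inertia acts
on the four lines in question by $\omega^3$, $\omega^2$, $\omega^{3-n}$ and
$\omega^{2-n}$. Since $p>2k$, none of these is $1$ or $\omega$.
\end{proof}

\begin{lemma}\label{lem:image}
Let $T_\xi=T_pE\otimes\Ind_K^\QQ\xi$ and $\mathcal G=G_{\QQ(\mu_{p^\infty})}$.
\begin{enumerate}
\item $\bW=T_\xi/pT_\xi$ is an absolutely irreducible $\mathcal G$-module.
\item Some $\sigma\in\mathcal G$ acts as $-1$ on $T_pE$ and trivially on
$\Ind\xi$.
\item There is $\tau\in\mathcal G$, with characteristic polynomial $(X^2-1)^2$
on $T_\xi$, such that $T_\xi/(\tau-1)T_\xi\simeq\ZZ_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p\ge5$, the image of $\mathcal G$ in $\Aut(T_pE)$ is $\SL_2(\ZZ_p)$,
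which is topologically perfect. Its image $\mathcal H$ in $\Aut(\Ind\xi)$ is
metabelian. So the joint image is $\SL_2(\ZZ_p)\times\mathcal H$, and (2)
follows.

Let $\chi'$ be the conjugate of $\chi$ under $\Gal(K/\QQ)$. The quotient
$\chi/\chi'$ equals $\omega^n$ on $I_\pp$ and $\omega^{-n}$ on $I_{\pb}$. As
$p-1\nmid 2n$, it is not a power of $\omega$, so it is non-trivial on
$G_{K(\mu_{p^\infty})}$. Also $K\not\subset\QQ(\mu_{p^\infty})$. Thus
$\mathcal H$ acts absolutely irreducibly modulo $p$, which gives (1).

An element of $\mathcal G$ outside $G_K$ has trace $0$ and determinant $-1$ on
$\Ind\xi$, so its eigenvalues are $1$ and $-1$. Pairing it with
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in\SL_2(\ZZ_p)$ gives
(3).
\end{proof}

\subsection{Selmer groups modulo $p$}
Let $g=f_\nu$, with $\nu$ primitive modulo $m$ (we allow $m=1$). This is a
newform, ordinary at $p$. Let $L_p(\theta,g,s)$ be Hida's $p$-adic
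Rankin--Selberg $L$-function (\cite{Hida}). Let $\alpha_1,\beta_1$ and
$\alpha_2,\beta_2$ be the roots of the Hecke polynomials of $\theta$ and $g$ at
$p$, with $\alpha_1,\alpha_2$ units. The interpolation formula
(\cite[Theorem 2.7.4]{KLZ}, \cite[Proposition 2.10]{Loe}) states that
$L_p(\theta,g,k-2)$ equals
\[
\frac{\bigl(1-\frac{p^{k-3}}{\alpha_1\alpha_2}\bigr)
\bigl(1-\frac{p^{k-3}}{\alpha_1\beta_2}\bigr)
\bigl(1-\frac{\beta_1\alpha_2}{p^{k-2}}\bigr)
\bigl(1-\frac{\beta_1\beta_2}{p^{k-2}}\bigr)}
{\bigl(1-\frac{\beta_1}{p\alpha_1}\bigr)\bigl(1-\frac{\beta_1}{\alpha_1}\bigr)}
\,(k-3)!\,(k-4)!\,\Theta_m(\nu),
\]
up to powers of $2$, of $i$ and of the level. As $\beta_1$ and $\beta_2$ have
valuations $k-1$ and $1$, all six Euler factors are units. Hence
\begin{equation}\label{eq:interp}
L_p(\theta,f_\nu,k-2)\in\bar\ZZ_p^\times\cdot\Theta_m(\nu).
\end{equation}

\begin{thm}[Kings--Loeffler--Zerbes]\label{thm:KLZ}
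Let $f_1,f_2$ be newforms of weights $k_1>k_2\ge2$ and levels prime to $p\ge7$.
Assume that they are ordinary, residually irreducible and $p$-distinguished. Let
$T_1,T_2$ be lattices in their Galois representations, with $\Frob_\ell$ having
trace $a_\ell(f_i)$ on $T_i$, and let $T=T_1\otimes T_2$. Assume that:
\begin{itemize}
\item $T$ is residually irreducible under $\mathcal G$, some element of
$\mathcal G$ acts as $-1$, and some element has coinvariants which are free of
rank one;
\item neither $\alpha_1\beta_2$ nor $\beta_1\alpha_2$ is a power of $p$.
\end{itemize}
Let $\Lambda$ be a component of the cyclotomic Iwasawa algebra on which
$L_p(f_1,f_2,1+\mathbf j)$ is non-zero, $\mathbf j$ being the universal
character. Let $\mathcal C$ be the Selmer complex of
$T\otimes\Lambda(-\mathbf j)$, with the local condition $F^+T_1\otimes T_2$ at
$p$ and the unramified ones elsewhere. Then $H^2(\mathcal C)$ is torsion, and
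its characteristic ideal divides $\Omega\cdot L_p(f_1,f_2,1+\mathbf j)$, where
$\Omega$ generates the congruence ideal of $f_1$.
\end{thm}

\begin{proof}
See \cite[Theorem 11.6.4]{KLZ}, and the discussion preceding it for $\Omega$.
Here $F^+T_1$ is the kernel of the unramified rank one quotient of $T_1$ at $p$.
\end{proof}

Let $\Sel(W)\subset H^1(K,W)$ be the group of classes which are unramified
outside $p$ and have trivial image in $H^1(K_v,F^-W)$ for both $v\mid p$. Define
$\Sel(W^*)$ in the same way. The two sets of local conditions are orthogonal
complements of each other.

\begin{prop}\label{prop:selmer}
We have $\dim\Sel(W)=\dim\Sel(W^*)\le1$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:KLZ} to $(f_1,f_2)=(\theta,f)$, on the component
containing the point $\mathbf j=k-3$, where the representation is $T_\xi$. Both
forms are $p$-distinguished, since $\omega$ and $\omega^n$ are non-trivial. The
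conditions on the image are Lemma~\ref{lem:image}. The last condition holds
because both products have complex absolute value $p^{k/2}$, and $k$ is odd. The
number $\Omega$ is a unit because $p\nmid\eta$, and the $p$-adic $L$-function is
a unit by \eqref{eq:interp} and Proposition~\ref{prop:height}. So
$H^2(\mathcal C)$ has trivial characteristic ideal.

By Lemma~\ref{lem:local}(1) and Nakayama's lemma, the local complexes at the
primes dividing $ND$ are acyclic, and so are their unramified parts. The local
condition at $p$ is the whole summand corresponding to $\pp$. Therefore
$\mathcal C$ is a perfect complex, and its derived reduction modulo the maximal
ideal is the fibre of
\[
R\Gamma(\On_K[1/NDp],W)\longrightarrow R\Gamma(K_{\pb},W).
\]
By Lemmas~\ref{lem:local} and~\ref{lem:image}, this fibre has cohomology only in
degrees $1$ and $2$. Its Euler characteristic is $0$, since both terms have
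Euler characteristic $-2$. Its $H^1$ is the group $Y$ of classes which are
unramified outside $p$ and trivial at $\pb$. So $\mathcal C$ is represented by a
map $\Lambda^d\to\Lambda^d$, where $d=\dim Y$, whose entries lie in the maximal
ideal. The determinant generates the characteristic ideal of $H^2(\mathcal C)$,
and hence $d=0$.

It follows that $\Sel(W)$ injects into the line $H^1(K_{\pb},F^+W)$. Lastly,
Wiles's form of Poitou--Tate duality gives
$\dim\Sel(W)-\dim\Sel(W^*)=1+1-2=0$, where the three terms come from $\pp$,
$\pb$ and the infinite place.
\end{proof}

From now on $\nu$ is a primitive character modulo $m$ with $\nu^p=1$. Put
$\On=\ZZ_p[\mu_p]$, let $\varpi$ be a uniformizer, and set
\[
\rho=\chi\cdot(\nu\circ\Nm),\qquad T_\rho=T_pE\otimes\On(\rho),\qquad
\text{so that}\quad T_\rho/\varpi T_\rho=W .
\]
Let $S(\rho)$ be the group of classes in $H^1(\On_K[1/NDpm],T_\rho)$ with
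trivial image in $H^1(K_v,F^-T_\rho)$ for both $v\mid p$. These local groups are
torsion free by Lemma~\ref{lem:local}(2), so reduction gives an injection
\begin{equation}\label{eq:reduction}
S(\rho)/\varpi S(\rho)\hookrightarrow H^1(K,W).
\end{equation}
Over a $p$-adic field every point of $E$ has a multiple in the formal group. The
Kummer map therefore shows that
\begin{equation}\label{eq:kummer}
\dim_\CC\,(E(K(pm))\otimes\CC)^{\rho}\le\operatorname{rank}_\On S(\rho).
\end{equation}
Here we used that the eigenspaces of $\rho$ and $\rho^{-1}$ have the same
dimension.

\begin{proof}[Proof of Theorem B]
The integer $R$ has $O(\log N)$ prime factors, so we may assume that $p$ is
admissible. For $m=1$ the image of \eqref{eq:reduction} lies in $\Sel(W)$, by
Lemma~\ref{lem:local}(1). Now use Proposition~\ref{prop:selmer} and
\eqref{eq:kummer}.
\end{proof}

\subsection{Beilinson--Flach classes}
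Write $\psi=\psi_0\langle\psi\rangle$, where $\psi_0$ has order dividing $p-1$
and $\langle\psi\rangle$ takes values in $1+p\ZZ_p$. As $p\nmid n$, we can form
the series
\[
\boldsymbol\theta=\sum_{(\id{a},\pp)=1}\psi_0(\id{a})\,
\bigl[\langle\psi(\id{a})\rangle^{1/n}\bigr]\,e(\Nm\id{a}\cdot z),
\]
with coefficients in $\ZZ_p[[1+p\ZZ_p]]$. It is a Hida family of tame level $D$.
In weight $k$ it specializes to the ordinary $p$-stabilization of $\theta$, and
in weight $1$ to the theta series $\theta_0$ of $\psi_0$. Ordinary forms of
weight $k>2$ on $\Gamma_1(D)\cap\Gamma_0(p)$ are old at $p$, and $p\nmid\eta$.
So by Hida's control theorem the local component of the ordinary Hecke algebra
containing $\boldsymbol\theta$ is $\ZZ_p[[1+p\ZZ_p]]$ itself. In particular, the
congruence ideal of $\boldsymbol\theta$ is trivial.

Adding the cyclotomic variable $\mathbf j$, on the component of $k-3=n-2$, we
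obtain a ring $\Lambda_2\simeq\ZZ_p[[X,Y]]$ and a character
$\boldsymbol\xi:G_K\to\Lambda_2^\times$. Two of the $\ZZ_p$-valued points of
$\Lambda_2$ matter to us:
\begin{itemize}
\item $x_1=(\theta,\ \mathbf j=n-2)$, where $\boldsymbol\xi$ specializes to
$\xi$;
\item $x_0=(\theta_0,\ \mathbf j=\omega^{n-2})$, where $\boldsymbol\xi$
specializes to $\psi_0\omega^{2-n}=\chi$.
\end{itemize}
Put $\bT=T_pE\otimes\On(\nu)\otimes\Lambda_2(\boldsymbol\xi)$. There are two
$p$-adic $L$-functions, according to which form is dominant:
\[
\mathbf L=L_p(\boldsymbol\theta,f_\nu,1+\mathbf j),\qquad
\mathbf L'=L_p(f_\nu,\boldsymbol\theta,1+\mathbf j).
\]
We need the following known facts.

\begin{thm}[Hida, Kings--Loeffler--Zerbes, Loeffler]\label{thm:BF}
\ \begin{enumerate}
\item The power series $\mathbf L$ has $p$-integral coefficients.
\item If $L(E/K,\rho,1)=0$, then $\mathbf L'(x_0)=0$.
\item There is a class $\mathbf z\in H^1(\On_K[1/NDpm],\bT)[1/p]$ with trivial
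image in $H^1(K_{\pb},F^-\bT)[1/p]$, and there are $\Lambda_2$-linear maps
\[
\Col:H^1(K_{\pb},F^+\bT)\to\Lambda_2\otimes\bar\QQ_p,\qquad
\Col':H^1(K_\pp,F^-\bT)\to\Lambda_2\otimes\bar\QQ_p,
\]
which send $\mathbf z$ to $\mathbf L$ and $\mathbf L'$ respectively, up to
factors not vanishing at $x_0$. The specialization of $\Col'$ at $x_0$ is
injective.
\end{enumerate}
\end{thm}

\begin{proof}
We apply the results of \cite{KLZ} to $\boldsymbol\theta$ and the Hida family of
$f_\nu$, and specialize the latter at $f_\nu$. Both families are residually
irreducible and $p$-distinguished. So the Galois representation of
$\boldsymbol\theta$ is free and induced from $K$, and Shapiro's lemma applies.

By \cite[Theorem 7.7.2]{KLZ} the denominator of $\mathbf L$ is bounded by the
congruence ideal of $\boldsymbol\theta$, which gives (1).

By \cite[Theorem 6.3 and Proposition 2.12]{Loe}, $\mathbf L'(x_0)$ is a multiple
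of the value at $s=1$ of the imprimitive Rankin--Selberg series of $f_\nu$ and
$\theta_0$ twisted by $\omega^{2-n}$. That series is $L(E/K,\rho,s)$ times
finitely many polynomials in $\ell^{-s}$, which gives (2).

In (3), $\mathbf z$ is the Beilinson--Flach class of \cite[Theorem A]{KLZ}, and
its local property is \cite[Proposition 8.1.7]{KLZ}. The maps are Perrin-Riou's
logarithms, paired with the differentials of \cite[Proposition 10.1.1]{KLZ}.
Their values at $\mathbf z$ are given by the explicit reciprocity law
\cite[Theorem B]{KLZ}, applied to the two orderings of the pair of families. The
extra factors are signs, Atkin--Lehner pseudo-eigenvalues, and a factor
depending on an auxiliary integer $c>1$. At $x_0$ the last one is $c^2-c\zeta$
for a root of unity $\zeta$, so it is non-zero. Finally, at $x_0$ the map
$\Col'$ is a non-zero multiple of the dual exponential on
$H^1(K_\pp,F^-T_\rho)$. This map is injective, because the group is torsion free
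and the character on $F^-T_\rho$ is ramified of Hodge--Tate weight $0$.
\end{proof}

\begin{prop}\label{prop:criterion}
If $\Theta_m(\nu)\notin p\bar\ZZ_p$ and $S(\rho)=0$, then $L(E/K,\rho,1)\ne0$.
\end{prop}

\begin{proof}
The coordinates of $x_0$ and $x_1$ lie in $p\ZZ_p$, so
$\mathbf L(x_0)\equiv\mathbf L(x_1)$ modulo $p\bar\ZZ_p$ by
Theorem~\ref{thm:BF}(1). By \eqref{eq:interp} we get $\mathbf L(x_0)\neq0$.

By Lemma~\ref{lem:local}(2), the domains of $\Col$ and $\Col'$ are free of rank
one over $\On\otimes\Lambda_2$, and their formation commutes with
specialization. The same lemma shows that $H^1(K_{\pb},F^+T_\rho)$ injects into
$H^1(K_{\pb},T_\rho)$. Hence the specialization $z$ of $\mathbf z$ at $x_0$ is
non-zero. Its image in $H^1(K_{\pb},F^-T_\rho)[1/p]$ is trivial. If
$L(E/K,\rho,1)=0$, then by Theorem~\ref{thm:BF}(2) and (3) the same holds at
$\pp$. This makes $z$ a non-zero element of $S(\rho)[1/p]$, a contradiction.
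\end{proof}

\begin{thm}\label{thm:zero}
If $\Sel(W)=0$, then $S(\chi)=0$ and $L(E/K,\chi,1)\neq0$.
\end{thm}

\begin{proof}
The first claim follows from \eqref{eq:reduction} and Nakayama's lemma. Since
$\Theta_1(1)$ is a unit, the second one follows from
Proposition~\ref{prop:criterion}.
\end{proof}

\section{The case of a one-dimensional Selmer group}
\label{sec:one}

Assume now that $\dim\Sel(W)=1$. Let $y\in H^1(\QQ,\bW)$ and
$y^*\in H^1(\QQ,\bW^*)$ be generators of $\Sel(W)$ and $\Sel(W^*)$.

\subsection{Two auxiliary primes}
Let $F$ be the extension of $K(E[p])$ cut out by $\chi$. The product of $\chi$
and its conjugate is $\omega^{4-n}$, so $F$ is Galois over $\QQ$. Its degree is
at most $2p^5$. The element $\sigma$ of Lemma~\ref{lem:image} is central in
$\Gal(F/\QQ)$ and acts as $-1$ on $\bW$ and $\bW^*$. Hence the cohomology of
$\Gal(F/\QQ)$ with values in these modules vanishes. It follows that $y$ and
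$y^*$ restrict to non-zero equivariant homomorphisms on $G_F$, which are
surjective by irreducibility. Let $F'$ be the field which they cut out. It is
Galois over $\QQ$, unramified outside $NDp$, and of degree at most $2p^{13}$.

\begin{lemma}\label{lem:tau}
There is $\tau'\in\Gal(F'/\QQ)$, equal to $\tau$ on $F$, such that
$y(\tau')\notin(\tau-1)\bW$ and $y^*(\tau')\notin(\tau-1)\bW^*$.
\end{lemma}

\begin{proof}
The spaces $\bW/(\tau-1)\bW$ and $\bW^*/(\tau-1)\bW^*$ have dimension $1$. For
$\gamma\in\Gal(F'/F)$ we have $y(\gamma\tau)=y(\gamma)+y(\tau)$, and similarly
for $y^*$. So each of the two conditions fails for a proportion $1/p$ of the
elements $\gamma$, and $p>2$.
\end{proof}

We choose two primes, in the following order.
\begin{itemize}
\item Let $r\nmid NDp$ be a prime whose Frobenius in $F$ is $\sigma$. Then
$r\equiv1\pmod p$. Let $F_r$ be the subfield of $\QQ(\mu_r)$ of degree $p$.
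\item Let $q\nmid NDpr$ be a prime whose Frobenius in $F'$ is conjugate to
$\tau'$, and whose Frobenius in $F_r$ is non-trivial. Then $q\equiv1\pmod p$.
\end{itemize}
The two conditions on $q$ are compatible, since $r$ is totally ramified in $F_r$
and unramified in $F'$. Let $\nu_q$ and $\nu_r$ be Dirichlet characters of order
$p$ and conductors $q$ and $r$. The number $\zeta=\nu_r(q)$ is a primitive
$p$-th root of unity, and we take $\varpi=\zeta-1$.

\subsection{The twisted Selmer group}

\begin{prop}\label{prop:kill}
If $\nu=\nu_q\nu_r^t$ with $p\nmid t$, then $S(\rho)=0$.
\end{prop}

\begin{proof}
Put $T=\Ind_K^\QQ T_\rho$. Let $x\in S(\rho)\subset H^1(\QQ,T)$, and let
$\bar x\in H^1(\QQ,\bW)$ be its reduction. By \eqref{eq:reduction} it is enough
to prove that $\bar x=0$.

Frobenius at $r$ acts as $-1$ on $\bW$ and $\bW^*$, so $H^1(\QQ_r,\bW)=0$.
Together with Lemma~\ref{lem:local}(1), this shows that $\bar x$ satisfies the
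conditions defining $\Sel(W)$ at all primes other than $q$. By global
reciprocity, the local Tate pairing of $\bar x$ and $y^*$ at $q$ vanishes. By
Lemma~\ref{lem:tau}, $\loc_qy^*$ generates the line
$H^1_{\mathrm{ur}}(\QQ_q,\bW^*)\simeq\bW^*/(\tau-1)\bW^*$. The annihilator of
this line is $H^1_{\mathrm{ur}}(\QQ_q,\bW)$, so $\bar x$ is unramified at $q$.
Thus $\bar x$ is a multiple of $y$.

The inertia group $I_q$ acts on $T$ through the scalar character $\nu_q$. Hence
$T^{I_q}=0$, and $H^1(\QQ_q,T)$ injects into $H^1(I_q,T)$. Evaluation at a
generator of the pro-$p$ quotient of $I_q$ identifies both $H^1(I_q,T)$ and
$H^1(I_q,\bW)$ with $T/\varpi T$, and the reduction map with the identity. As
$\bar x$ is unramified at $q$, we conclude that $\loc_qx=0$, and so
$\loc_q\bar x=0$. But $\loc_qy\neq0$ by Lemma~\ref{lem:tau}. Therefore
$\bar x=0$.
\end{proof}

\subsection{The twisted non-central value}
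The Euler factor at $q$ is divisible by $p$, so $\Theta_{qr}(\nu)$ is no longer
a unit. The role of $r$ is to keep its valuation below that of $p$.

\begin{prop}\label{prop:difference}
There is $t\in\{1,2,3\}$ such that
$\Theta_{qr}(\nu_q\nu_r^t)\notin p\bar\ZZ_p$.
\end{prop}

\begin{proof}
For $\ell\nmid NDp$ we have $P_\ell(X)=\det(1-X\ell^{-1}\Frob_\ell\mid T_\xi)$.
By the choice of $q$ and $r$,
\[
P_q(X)\equiv(1-X^2)^2,\qquad P_r(X)\equiv(1+X)^4\pmod p .
\]
By \eqref{eq:euler}, $u=\Theta_r(1)=P_r(1)\Theta_1(1)$ is a unit. By
Lemma~\ref{lem:measure}, $\Theta_r(\nu_r^t)\equiv u\pmod\varpi$ for all $t$.
Since $\varpi^3\mid p$, a second use of \eqref{eq:euler} gives
\[
\Theta_{qr}(\nu_r^t)=P_q(\zeta^t)\,\Theta_r(\nu_r^t)\equiv4t^2u\,\varpi^2
\pmod{\varpi^3}.
\]
Write $\Theta=\Theta_{qr}$ and apply Lemma~\ref{lem:measure} with $m=qr$. Modulo
$\varpi^3$ we obtain
\begin{align*}
\Theta(\nu_q\nu_r^3)-2\Theta(\nu_q\nu_r^2)+\Theta(\nu_q\nu_r)
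&=\sum_gc_g\,\nu_q(g)\nu_r(g)\,(\nu_r(g)-1)^2\\
&\equiv\sum_gc_g\,(\nu_r(g)-1)^2\\
&=\Theta(\nu_r^2)-2\Theta(\nu_r)+\Theta(1)\equiv8u\,\varpi^2 .
\end{align*}
So one of the three terms on the left is not divisible by $\varpi^3$, and hence
not by $p$.
\end{proof}

Propositions~\ref{prop:criterion}, \ref{prop:kill} and~\ref{prop:difference}
together give the following result.

\begin{thm}\label{thm:one}
Suppose that $\dim\Sel(W)=1$, and let $q,r$ be any primes chosen as above. There
is a Dirichlet character $\nu$ of order $p$ and conductor $qr$ such that
$\rho=\chi\cdot(\nu\circ\Nm)$ satisfies $S(\rho)=0$ and $L(E/K,\rho,1)\neq0$.
\end{thm}

\section{General case}
\label{sec:general}

By Proposition~\ref{prop:selmer}, one of Theorems~\ref{thm:zero}
and~\ref{thm:one} applies to each admissible prime. It remains to choose $p$,
$q$ and $r$ small. In this section we assume (Z), and $B=1/(1-\beta)\ge2$. The
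first lemma is the argument of Lagarias and Odlyzko (\cite{LO}), with $\beta$ in
place of $\frac12$.

\begin{lemma}\label{lem:cheb}
Let $L/\QQ$ be Galois of degree $d$, unramified at the primes not dividing an
integer $M\ge2$, and let $\mathcal K$ be a conjugacy class in $\Gal(L/\QQ)$.
There is $C_0$, depending only on $\beta$, such that
\[
\sum_{\substack{\ell\le x,\ \ell\nmid M\\ \Frob_\ell\in\mathcal K}}\log\ell
\ \ge\ \frac{x}{4d}\qquad\text{for all }x\ge C_0\,(d\log(dM))^B .
\]
\end{lemma}

\begin{proof}
Take $\gamma\in\mathcal K$, and let $\varphi$ run over the characters of
$\langle\gamma\rangle$. The $L(s,\varphi)$ are Hecke $L$-functions of the fixed
field of $\gamma$, and their product is $\zeta_L(s)$. By (Z) and the functional
equation, their non-trivial zeros have real part in $[1-\beta,\beta]$. As in
\cite[Section 4]{LO},
\[
-\frac{|\mathcal K|}{d}\sum_\varphi\bar\varphi(\gamma)\frac{L'}{L}(s,\varphi)
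=\sum_{\ell,\,j\ge1}b(\ell^j)\frac{\log\ell}{\ell^{js}},
\]
where $0\le b(\ell^j)\le1$, and for $\ell\nmid M$ the number $b(\ell^j)$ is $1$
if $\Frob_\ell^j\in\mathcal K$ and $0$ otherwise.

We have $\log|\operatorname{disc}L|\le d\log(dM)$ by
\cite[Proposition 6]{Ser81}. So $\zeta_L$ has $O(d\log(dM(|t|+2)))$ non-trivial
zeros with ordinate in $[t,t+1]$, and the same bound holds for
$\sum_\varphi|L'/L(s,\varphi)|$ at $s=\frac{1-\beta}2+it$. Integrate against
$x^s/(s(s+1))$ and move the contour to this line. The result is
\[
\sum_{\ell^j\le x}b(\ell^j)\Bigl(1-\frac{\ell^j}{x}\Bigr)\log\ell
=\frac{|\mathcal K|}{d}\Bigl(\frac x2+O\bigl(x^\beta d\log(dM)\bigr)\Bigr).
\]
The terms with $j\ge2$ or $\ell\mid M$ contribute $O(x^{1/2}\log M)$, and the
lemma follows.
\end{proof}

The next argument is Serre's (\cite[Section 8]{Ser81}); see \cite{MW} for an
explicit version under GRH.

\begin{lemma}\label{lem:serre}
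If $p\nmid N$ and $\Gal(\QQ(E[p])/\QQ)\neq\GL_2(\FF_p)$, then
$p\ll(\log N)^{B/2}$.
\end{lemma}

\begin{proof}
We may assume that $p>163$. By \cite{Maz} and \cite[Section 8.4]{Ser81}, the
image lies in the normalizer of a Cartan subgroup but not in the Cartan
subgroup. So there is a non-trivial quadratic character $\varepsilon$,
unramified outside $Np$, such that $p\mid a_\ell$ whenever $\ell\nmid Np$ and
$\varepsilon(\ell)=-1$.

Let $\mathcal B\subset M_2(\ZZ_2)\times M_2(\ZZ_2)$ be the $\ZZ_2$-span of the
image of $G_\QQ$ acting on $T_2E$ and $T_2E\otimes\varepsilon$. The difference
of the two traces is a non-zero linear form on $\mathcal B$, because $E$ has no
complex multiplication. The map $G_\QQ\to(\mathcal B/2\mathcal B)^\times$ cuts
out a field of degree at most $2^8$, unramified outside $2Np$. By
Lemma~\ref{lem:cheb}, the Frobenius elements of the primes
$\ell\ll(\log Np)^B$ not dividing $2Np$ cover its Galois group. They span
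$\mathcal B$ by Nakayama's lemma, so one of these primes has
$a_\ell\neq\varepsilon(\ell)a_\ell$. Then $a_\ell$ is a non-zero multiple of
$p$. Hence $p\le2\sqrt\ell\ll(\log Np)^{B/2}$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem A]
A prime $p\nmid 6ND$ which splits completely in $K(E[3])$ has
$a_p\equiv2\pmod3$. So $a_p\ne0$, and $E$ is ordinary at $p$. The field
$K(E[3])$ has degree at most $96$. By Lemma~\ref{lem:cheb}, the sum of $\log p$
over such primes $p\le x$ is at least $x/384$ as soon as $x$ exceeds a suitable
multiple of $(\log N)^B$. Those which are not admissible either divide $R$ or
are bounded by Lemma~\ref{lem:serre}, so they contribute $O((\log N)^{B/2})$.
Hence there is an admissible prime
\[
p\ll(\log N)^B .
\]
If $\Sel(W)=0$, take $c=p$ and apply Theorem~\ref{thm:zero}. Otherwise apply
Lemma~\ref{lem:cheb} first to $F$ and then to $F'F_r$, whose degrees are at most
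$2p^5$ and $2p^{14}$. It gives primes as in Section~\ref{sec:one} with
\[
r\ll(p^5\log N)^B,\qquad q\ll(p^{14}\log N)^B .
\]
Take $c=pqr\ll(\log N)^{19B^2+3B}$ and apply Theorem~\ref{thm:one}. In both
cases $L(E/K,\rho,1)\neq0$ and $S(\rho)=0$, and the statement about points
follows from \eqref{eq:kummer}.
\end{proof}

\section{Examples}
\label{sec:examples}

\noindent$\bullet$ For $K=\QQ(i)$ we have $n=8$, and
\[
\theta=e(z)+16\,e(2z)+256\,e(4z)-1054\,e(5z)+\cdots
\]
has weight $9$ and level $4$. The non-central value is that of the convolution
of $f$ and $\theta$ at $s=7$. For $p\equiv1\pmod4$, the character $\chi_p$ is
determined by
\[
\chi_p((\alpha))\equiv\alpha^2\bar\alpha^{-6}\pmod\pp .
\]

\noindent$\bullet$ Keep $K=\QQ(i)$, and let $E$ be semistable with full rational
$2$-torsion. If $p\equiv1\pmod4$ and $p\nmid N$ then $a_p\equiv2\pmod4$, so $E$
is ordinary at $p$. The representation on $E[p]$ is surjective for $p\ge11$, by
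\cite[Theorem 4]{Maz}. Thus every prime $p\equiv1\pmod 4$ not dividing $R$ is
admissible, and the least one is $O(\log N)$. So, with no hypothesis on zeros,
each of these curves has a twist $\chi_p$ of rank at most $1$ with $p\ll\log N$.

\end{document}
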